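\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title[Stable blowup for wave maps]{A monotonicity formula and an
elementary proof of globally stable blowup for supercritical wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biernat, Donninger, and Sch\"orkhuber proved that the explicit
self-similar wave map from $(1+3)$-dimensional Minkowski space into the
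three-sphere is stable under co-rotational perturbations, in regions
that extend beyond the blowup time. We give a short, self-contained
proof of their theorem. It rests on a monotonicity formula for the
linearized equation in null coordinates and on an iteration over scales.
It uses neither semigroups nor spectral theory. In particular, mode
stability is a by-product rather than an input, and we obtain every
convergence rate below $\frac14$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A co-rotational map from $\R^{1,3}$ to $\mathbb S^3$ is
described by a single function $\psi(t,r)$, the polar angle on the
target. It is a wave map if
\begin{equation}
  \label{eq:psi}
  \left(\partial_t^2-\partial_r^2-\frac2r\partial_r\right)\psi
  +\frac{\sin(2\psi)}{r^2}=0.
\end{equation}
This equation is energy-supercritical. Its self-similar solution
$2\arctan\frac{r}{T-t}$, due to Shatah \cite{Sha88} and Turok-Spergel
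\cite{TurSpe90}, has smooth data and becomes singular at $(T,0)$.
For $r>0$ it is continued to all times by $2\arg(T-t+ir)$.
Biernat-Donninger-Sch\"orkhuber \cite{BieDonSch21} showed that the
continued solution is stable in regions that come arbitrarily close to
the forward lightcone of $(T,0)$. The purpose of this paper is to prove
their theorem by energy estimates alone.

\subsection{Statement of the main result}

The substitution $\psi(t,|x|)=|x|u(t,x)$ with $x\in\R^5$ turns
Eq.~\eqref{eq:psi} into
\begin{equation}
  \label{eq:main}
  \Box u=F(u,x):=\frac{2|x|u-\sin(2|x|u)}{|x|^3},\qquad
  \Box:=\partial_t^2-\Delta_x.
\end{equation}
The function $F$ is smooth, being an entire function of $u$ and $|x|^2$.
The blowup solution becomes
\[ u_T^*(t,x):=u^*(t-T,x),\qquad
u^*(t,x):=\frac{4}{|x|}\arctan\frac{|x|}{\sqrt{t^2+|x|^2}-t}. \]
Note that $u^*$ is homogeneous of degree $-1$ and smooth away from the
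half-line $\{t\geq0,\ x=0\}$.

\begin{definition}
For $T>0$ and $b\in(0,1)$ let
\begin{align*}
  \Omega_{T,b}&:=\{(t,x)\in\R\times\R^5: 0\leq t<T+b|x|\},
  & R&:=\frac{2b+\sqrt{2(1+b^2)}}{1-b^2},\\
  \eta_T(s,y)&:=(T+e^{-s}h(y),e^{-s}y),
  & h(y)&:=\sqrt{2+|y|^2}-2.
\end{align*}
\end{definition}

The radius $R$ is such that $h(y)<b|y|$ if and only if $|y|<R$.

\begin{theorem}
\label{thm:main}
Let $b\in(0,1)$, $\omega_0\in(0,\frac14)$, and let $m\geq5$ be an
integer. There is an $M>0$ with the following property. Suppose that
$0<\delta\leq\epsilon\leq\frac14$, that $f,g\in C^\infty(\R^5)$ are
radial and supported in $\B_\epsilon:=\{x\in\R^5:|x|<\epsilon\}$, and
that $\|(f,g)\|_{H^m(\R^5)\times H^{m-1}(\R^5)}\leq\delta/M$. Then, for
some $T\in[1-\delta,1+\delta]$:
\begin{enumerate}
\item Eq.~\eqref{eq:main} has exactly one solution
  $u\in C^\infty(\Omega_{T,b})$ with
  \[ u(0,\cdot)=u_1^*(0,\cdot)+f,\qquad
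  \partial_tu(0,\cdot)=\partial_tu_1^*(0,\cdot)+g. \]
\item For all $s\geq0$,
  \begin{align*}
    e^{-s}\|((u-u_T^*)\circ\eta_T)(s,\cdot)\|_{H^{m-3}(\B_R)}
    &\leq\delta e^{-\omega_0s},\\
    e^{-s}\|\partial_s((u-u_T^*)\circ\eta_T)(s,\cdot)\|_{H^{m-4}(\B_R)}
    &\leq\delta e^{-\omega_0s}.
  \end{align*}
\item With $s_0:=\log(-\frac{h(0)}{1+2\epsilon})$, the functions $u$ and
  $u_1^*$ agree on
  $\Omega_{T,b}\setminus\eta_T([s_0,\infty)\times\B_R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{BieDonSch21} is the same assertion for
$m\geq8$ and for some positive constants $\delta,\epsilon,M,\omega_0$.
It is therefore contained in Theorem \ref{thm:main}.
\end{remark}

\subsection{Discussion}

The proof in \cite{BieDonSch21} constructs a semigroup for the wave
equation in the coordinates $(s,y)$ by descent to one space dimension.
It locates the spectrum of the linearized operator by means of the mode
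stability theorem of \cite{CosDonXia16, CosDonGlo17}, determines the
rank of a Riesz projection, applies the Gearhart-Pr\"uss theorem, and
concludes with a Lyapunov-Perron argument. We replace these steps by two
observations.

The first one concerns the linearized equation. After dividing by the
solution that comes from time translation and differentiating twice in
the outgoing null direction, one arrives at a first-order system whose
potential is \emph{monotone} in the backward lightcone. A single
integration by parts then shows that every solution decays, up to a
multiple of the time translation mode (Lemma \ref{lem:mono}). By
continuity, this remains true in a slightly wider cone.

The second observation is that a slightly wider cone is all one needs,
however close $b$ is to $1$. Indeed, the domain of dependence of each of
its time slices contains a neighborhood of the blowup point. We show
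that the rescaled distance from the family $\{u_T^*\}$, measured on such
slices, contracts from one scale to the next. The standard Cauchy
theory, applied once at each scale, then fills out $\Omega_{T,b}$. No
equation is ever solved in the coordinates $(s,y)$.

Apart from the basic theory of linear wave equations, the only results
we quote are the Sobolev, Moser, and interpolation inequalities stated
in Section \ref{sec:cauchy}.

\subsection{Related work}

Stability in the backward lightcone was reduced to mode stability by
Donninger \cite{Don11} and Donninger-Sch\"orkhuber-Aichelburg
\cite{DonSchAic12}. Mode stability was proved by Costin-Donninger-Xia
\cite{CosDonXia16} and, more simply, by Costin-Donninger-Glogi\'c
\cite{CosDonGlo17}, who compare the Frobenius recurrence of a Heun
equation with an approximate solution. See \cite{Don23} for an
exposition.

The work closest to ours, besides \cite{BieDonSch21}, is that of
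Donninger-Ostermann \cite{DonOst24}. They replace the descent method by
energies and commuting operators, while retaining the semigroup
framework and the appeal to mode stability. Their theorem covers all
supercritical dimensions and lower regularity, which we do not attempt.
Glogi\'c \cite{Glo22} proved stability on whole time slices up to the
blowup time, and Donninger-Moscatelli \cite{DonMos26} treated
perturbations without symmetry. Kadar-Kehrberger \cite{KadKeh26} also
separate the interior of the backward lightcone from its exterior. They
take interior stability as an input and continue the solution up to the
Cauchy horizon.

We have not found the monotonicity formula in the literature, but its
ingredients have precedents. Dividing by the symmetry mode and
differentiating is a spacetime version of the supersymmetric removal in
\cite{DonSchAic12, CosDonXia16, CosDonGlo17}. The second differentiation
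is a step of Laplace's cascade method \cite{Dar89}. Favorable signs of a
conjugated potential were exploited for critical wave maps by
Rodnianski-Sterbenz \cite{RodSte10}, and the gain from a derivative
transversal to the lightcone is analogous to the red-shift commutation
of Dafermos-Rodnianski \cite{DafRod13}. The iteration over scales is a
renormalization argument in the spirit of Bricmont-Kupiainen-Lin
\cite{BriKupLin94}.

\subsection{Notation}

We write $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$ and
$\mc H^k:=H^k\times H^{k-1}$. The integer $m\geq5$ is fixed, and
$\|\cdot\|$ without subscript is the norm of $\mc H^m(\R^5)$. By $\mc C$
we denote the space of pairs $\mb f=(f_1,f_2)$ of smooth radial
functions supported in $\B_2$. Eq.~\eqref{eq:main} is invariant under
time translation and under $u\mapsto au(a\,\cdot)$, $a>0$. The scaling
acts on Cauchy data by
\[ \mb S_a\mb f(x):=(af_1(ax),a^2f_2(ax)). \]
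Spacetime derivatives are denoted by $\partial^\alpha$ and spatial ones
by $\partial_x^\alpha$. The constants implicit in $\lesssim$ and
$\simeq$ may depend on fixed parameters, but never on the data, the
spacetime point, or the step of the iteration.

\section{Tools from the standard Cauchy theory}
\label{sec:cauchy}

\noindent Everything in this section is routine. We use the following
textbook facts, in which $k\geq1$ is an integer.
\begin{itemize}
\item \emph{Energy inequality.} For $t$ in a bounded interval $[-1,L]$,
\[ \|v[t]\|_{\mc H^k(\R^5)}\lesssim\|v[-1]\|_{\mc H^k(\R^5)}
+\int_{-1}^t\|\Box v(t',\cdot)\|_{H^{k-1}(\R^5)}dt'. \]
\item \emph{Sobolev and Moser inequalities} \cite[Chapter 6]{Rau12}. If
$k\geq3$, then $H^k(\R^5)$ is an algebra and its norm controls the
derivatives of order at most $k-3$ in $L^\infty$. If, in addition,
$G(v,t,x)$ is smooth and vanishes for $(t,x)$ outside a compact set,
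then $(v,t)\mapsto G(v(\cdot),t,\cdot)$ maps $H^k(\R^5)\times\R$ to
$H^k(\R^5)$ and is Lipschitz on bounded sets.
\item \emph{Interpolation} \cite[Chapter 5]{AdaFou03}. On a fixed ball
$\B_\rho$ and for every $\varepsilon>0$,
\begin{equation}
  \label{eq:interp}
  \|f\|_{H^{k-1}(\B_\rho)}\leq\varepsilon\|\nabla^kf\|_{L^2(\B_\rho)}
  +C_\varepsilon\|f\|_{L^2(\B_\rho)}.
\end{equation}
\end{itemize}

\subsection{Uniqueness and gluing}

\begin{definition}
A \emph{past set above $t_0$} is a relatively open subset $O$ of
$[t_0,\infty)\times\R^5$ which contains, along with any point $(t,x)$,
the cone $\{(t',x'):t_0\leq t'\leq t-|x-x'|\}$. Its \emph{base} is
$O\cap\{t=t_0\}$.
\end{definition}

For example, $\{t_0\leq t<H(x)\}$ is a past set if $H$ is $1$-Lipschitz.

\begin{lemma}
\label{lem:glue}
Let $u$ and $u'$ be smooth solutions of $\Box u=G(u,t,x)$, with $G$
smooth, on past sets $O$ above $t_0$ and $O'$ above $t_1\geq t_0$,
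respectively. Suppose that the base of $O'$ lies in $O$ and that $u$ and
$u'$ have the same Cauchy data on it. Then $u=u'$ on $O\cap O'$, the
union $O\cup O'$ is a past set above $t_0$, and $u,u'$ define a smooth
solution on $O\cup O'$.
\end{lemma}

\begin{proof}
On the compact cone between $\{t=t_1\}$ and a point of $O\cap O'$, the
difference $d=u-u'$ satisfies $|\Box d|\leq C|d|$. Hence the integral
$e(t)$ of $d^2+|\partial_td|^2+|\nabla d|^2$ over the time slices of
this cone satisfies $e'\leq Ce$ and $e(t_1)=0$, so $d=0$. Next, the sets
$O$ and $O'\cap\{t>t_1\}$ are relatively open in $[t_0,\infty)\times\R^5$
and cover $O\cup O'$. Finally, a backward causal segment that starts in
$O'$ can leave $O'$ only through its base, and from there on it stays in
$O$.
\end{proof}

The case $O=O'$ is the usual uniqueness statement.

\subsection{Evolution away from the singularity}

Since $|x|u^*=2\arg(-t+i|x|)$ and $\partial_uF=4|x|^{-2}\sin^2(|x|u)$,
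the linearization of Eq.~\eqref{eq:main} at $u^*$ is
\begin{equation}
  \label{eq:lin}
  \Box v=Vv,\qquad V(t,x)=\frac{16t^2}{(t^2+|x|^2)^2}.
\end{equation}
Time translation provides the solution
\[ v^*(t,x):=\tfrac12\partial_tu^*(t,x)=\frac{1}{t^2+|x|^2}. \]
For $\mb f\in\mc C$ let $v_{\mb f}\in C^\infty([-1,0)\times\R^5)$ be the
solution of Eq.~\eqref{eq:lin} with $v_{\mb f}[-1]=\mb f$. It is radial.
The energy, Gronwall, and Sobolev inequalities, together with the
equation for $\partial_t^2v_{\mb f}$, give
\begin{equation}
  \label{eq:short}
  \|v_{\mb f}[t]\|+\sum_{|\alpha|\leq2}
  \|\partial^\alpha v_{\mb f}(t,\cdot)\|_{L^\infty(\R^5)}
  \lesssim\|\mb f\|,\qquad -1\leq t\leq-\tfrac13.
\end{equation}

\begin{lemma}
\label{lem:cauchy}
Fix $\beta,\nu\in(0,1)$ and set $D:=\{-1\leq t<\beta|x|-\nu\}$. If
$\mb f\in\mc C$ and $\|\mb f\|$ is small enough, Eq.~\eqref{eq:main} has
a radial solution $u_{\mb f}\in C^\infty(D)$ with
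$u_{\mb f}[-1]=u^*[-1]+\mb f$, and
\begin{align}
  \label{eq:first}
  \|\partial^\alpha(u_{\mb f}-u^*)\|_{L^\infty(D)}&\lesssim\|\mb f\|,
  &&|\alpha|\leq m-3,\\
  \label{eq:second}
  \|(u_{\mb f}-u^*-v_{\mb f})[t]\|&\lesssim\|\mb f\|^2,
  &&-1\leq t<-\nu.
\end{align}
\end{lemma}

\begin{proof}
The set $\overline D\cap\{|x|\leq t+3\}$ is compact, since $\beta<1$,
and it misses the singular half-line of $u^*$. Choose a radial
$\chi\in C_c^\infty(\R\times\R^5)$ that equals $1$ on this set and
vanishes near the half-line, and choose $L>0$ such that $\chi=0$ for
$t\geq L$. Consider the problem
\begin{equation}
  \label{eq:cut}
  \Box v=G(v,t,x):=\chi\,[F(u^*+v,x)-F(u^*,x)],\qquad v[-1]=\mb f.
\end{equation}
By Taylor's formula, $G=\chi Vv+v^2\widetilde G(v,t,x)$, where
$\widetilde G$ is smooth and vanishes for $(t,x)$ outside the support of
$\chi$.

Picard iteration yields a solution in $\mc H^m(\R^5)$ that exists as
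long as its norm stays bounded. As long as $\|v[t]\|\leq1$ and
$t\leq L$, the energy, Moser, and Gronwall inequalities give
$\|v[t]\|\lesssim\|\mb f\|$. For small $\|\mb f\|$, the solution thus
exists and obeys this bound on $[-1,L]$, and afterwards it is a free
wave. If $v$ is continuous in $t$ with values in $H^k$, $k\geq m$, then
so is $\Box v$, and Duhamel's formula shows that $v[\cdot]$ is
continuous in $\mc H^{k+1}$. By induction and the equation, $v$ is
smooth. By Lemma \ref{lem:glue}, it is radial and vanishes for
$|x|>t+3$. Hence the cut-off has no effect in $D$, and
$u_{\mb f}:=u^*+v$ solves Eq.~\eqref{eq:main} there.

Since $v=0$ in $D\cap\{t\geq L\}$, Sobolev's inequality gives
Eq.~\eqref{eq:first} if $\partial^\alpha$ contains at most one time
derivative. The other cases follow inductively from
Eq.~\eqref{eq:cut}, as $G(0,t,x)=0$. Finally, for $-1\leq t<-\nu$ all
derivatives of $V$ are bounded and
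\[ (\Box-V)(v-v_{\mb f})=v^2\widetilde G(v,t,x). \]
The right-hand side is $O(\|\mb f\|^2)$ in $H^m(\R^5)$, so the energy
and Gronwall inequalities yield Eq.~\eqref{eq:second}.
\end{proof}

\section{The linearized equation in null coordinates}

\noindent In this section we show that radial solutions of
Eq.~\eqref{eq:lin} are, up to a multiple of $v^*$, less singular at the
origin than $u^*$. With $r=|x|$ we introduce the null coordinates
\[ p:=-t+r,\qquad q:=-t-r, \]
so that $\partial_q=-\frac12(\partial_t+\partial_r)$ and
$4\partial_p\partial_q=\partial_t^2-\partial_r^2$. For
$\sigma\in[0,\frac13]$ we work in the triangle
\[ \Sigma_\sigma:=\{0<p\leq1,\ -\sigma p\leq q\leq p\}. \]
Its side $q=p$ is the axis $r=0$, the line $q=0$ is the backward
lightcone of the origin, and the singularity is approached as $p\to0$.

\subsection{Reduction to a first-order system}

\begin{definition}
For $|q|<p$ we set
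\begin{align*}
  \phi&:=r^2v^*=\frac{(p-q)^2}{2(p^2+q^2)},\qquad
  \kappa:=\frac{2(p+q)}{(p-q)(p^2+q^2)},\\
  \ell&:=\partial_q\log\kappa
  =\frac{1}{p+q}+\frac{1}{p-q}-\frac{2q}{p^2+q^2}.
\end{align*}
Given a radial solution $v$ of Eq.~\eqref{eq:lin} that is smooth on
$\Sigma_\sigma$, we define
\[ w:=\frac{v}{v^*},\qquad X:=\phi\,\partial_pw,\qquad
Y:=\phi\,\partial_qw,\qquad Z:=\partial_qY-\ell Y. \]
\end{definition}

The function $w$ is smooth up to the axis. Thus $Y$ and $Z$ are smooth
multiples of $(p-q)^2$ and $p-q$, respectively. Furthermore,
$\ell\geq\frac2p-\frac1p>0$, so the positive function $\kappa$ increases
with $q$. Integrating $\partial_q(Y/\kappa)=Z/\kappa$ from the axis, we
obtain
\begin{equation}
  \label{eq:YZ}
  |Y(p,q)|\leq\int_q^p\frac{\kappa(p,q)}{\kappa(p,q')}|Z(p,q')|\,dq'
  \leq\int_q^p|Z(p,q')|\,dq'.
\end{equation}

\begin{lemma}
\label{lem:system}
Away from the axis we have $\partial_pY=p\kappa X$ and
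\[ \partial_pZ=-QY,\qquad
Q(p,q):=\frac{3}{(p-q)^2}-\frac{1}{(p+q)^2}-\frac{4}{p^2+q^2}. \]
\end{lemma}

\begin{proof}
Both $\phi=r^2v^*$ and $\phi w=r^2v$ solve
$4\partial_p\partial_qW=(V-2r^{-2})W$. Therefore,
\[ \phi\,\partial_p\partial_qw+\partial_p\phi\,\partial_qw
+\partial_q\phi\,\partial_pw=0. \]
Since
\[ \frac{\partial_p\phi}{\phi}=\frac{2}{p-q}-\frac{2p}{p^2+q^2}=q\kappa,
\qquad
\frac{\partial_q\phi}{\phi}=-\frac{2}{p-q}-\frac{2q}{p^2+q^2}=-p\kappa, \]
this equation can be written either as $\partial_pY=p\kappa X$ or as
$\partial_qX=-q\kappa Y$. Using both forms and
$\partial_q\kappa=\ell\kappa$, we find
\[ \partial_pZ=\partial_q(p\kappa X)-\ell p\kappa X-(\partial_p\ell)Y
=-(pq\kappa^2+\partial_p\ell)Y. \]
To see that $pq\kappa^2+\partial_p\ell=Q$, note that
\[ \partial_p\ell=-\frac{1}{(p+q)^2}-\frac{1}{(p-q)^2}
+\frac{4pq}{(p^2+q^2)^2} \]
and
\[ pq\kappa^2+\frac{4pq}{(p^2+q^2)^2}=\frac{8pq}{(p-q)^2(p^2+q^2)}
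=\frac{4}{(p-q)^2}-\frac{4}{p^2+q^2}. \qedhere \]
\end{proof}

\subsection{The monotonicity formula}

We need only two facts about the size of $Q$, namely $Q(1,0)=-2$ and
\[ \partial_qQ(1,q)=\frac{6}{(1-q)^3}+\frac{2}{(1+q)^3}
+\frac{8q}{(1+q^2)^2}\geq6(1+3q)+2(1-3q)\geq8 \]
for $0\leq q<1$, with equality at $q=0$. They show that the numbers
\[ \gamma_0:=-Q(1,-\sigma),\qquad
\gamma_1:=\inf_{-\sigma\leq q<1}\partial_qQ(1,q),\qquad
\gamma:=\frac{\gamma_0^2}{\gamma_1} \]
are equal to $2$, $8$, and $\frac12$ for $\sigma=0$, and tend to these
values as $\sigma\to0$.

\begin{lemma}[Monotonicity formula]
\label{lem:mono}
Let $\sigma\in[0,\frac13]$ be so small that $\gamma_1>0$ and set
\[ E(p):=\int_{-\sigma p}^pZ(p,q)^2\,dq. \]
Then $p\mapsto p^\gamma E(p)$ is nondecreasing on $(0,1]$.
\end{lemma}

\begin{proof}
Let $P:=Q+\gamma_0p^{-2}$. Since $Q$ is homogeneous of degree $-2$, we
have $P=0$ at $q=-\sigma p$ and $\partial_qP\geq\gamma_1p^{-3}$. In
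particular, $P\geq0$. Lemma \ref{lem:system} and
$Z=\partial_qY-\ell Y$ yield
\begin{align*}
  \partial_p(Z^2)+\partial_q(PY^2)
  &=(\partial_qP+2\ell P)Y^2+2\gamma_0p^{-2}YZ\\
  &\geq\gamma_1p^{-3}Y^2+2\gamma_0p^{-2}YZ\geq-\gamma p^{-1}Z^2.
\end{align*}
We integrate this over $q\in[-\sigma p,p]$. The function $PY^2$ vanishes
at both endpoints, and the interval grows with $p$. Consequently,
\[ E'(p)\geq\int_{-\sigma p}^p\partial_p(Z^2)\,dq
\geq-\gamma p^{-1}E(p). \qedhere \]
\end{proof}

A solution with the same homogeneity as $u^*$ would have
$E(p)\simeq p^{-1}$. Thus, stability comes down to the inequality
$\gamma<1$.

\begin{remark}
Although we do not need it, mode stability follows at once. Let $v$ be a
complex radial solution of Eq.~\eqref{eq:lin} that is smooth on
$\Sigma_0$ and homogeneous of degree $-1-\lambda$, $\lambda\in\C$. Then
$\int_0^p|Z|^2dq=Cp^{-1-2\Re\lambda}$. If $\Re\lambda>-\frac14$, Lemma
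\ref{lem:mono} with $\sigma=0$, applied to the real and imaginary parts,
forces $Z=0$. By Eq.~\eqref{eq:YZ} and Lemma \ref{lem:system} we get
$Y=X=0$, so $v$ is a multiple of $v^*$.
\end{remark}

\subsection{Decay of the linearized flow}

From now on we fix $\omega\in(\omega_0,\frac14)$ and a number
$\sigma\in(0,\frac13]$ so small that $\gamma_1>0$ and
$\gamma\leq1-2\omega$. We set
\[ \rho:=\frac{1+\sigma}{1-\sigma}\in(1,2]. \]
The triangle $\Sigma_\sigma$ lies in $\{-1\leq t<0\}$ and contains the
cone $\{-\frac13\leq t<0,\ r\leq\rho|t|\}$. Its side $p=1$ lies in
$\{-1\leq t\leq-\frac13\}$. We first undo the two differentiations.

\begin{lemma}
\label{lem:point}
For every $\mb f\in\mc C$ there is a $c\in\R$ with
$|c|\lesssim\|\mb f\|$ such that $z:=v_{\mb f}-cv^*$ satisfies
\[ r|z|+r^2|(\partial_t+\partial_r)z|\lesssim|t|^\omega\|\mb f\| \]
for $-\frac13\leq t<0$ and $0<r\leq\rho|t|$.
\end{lemma}

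\begin{proof}
By linearity we may assume $\|\mb f\|=1$. We take $v=v_{\mb f}$. By
Eq.~\eqref{eq:short}, the functions $w$, $Y$, and $Z$ are $O(1)$ on the
side $p=1$. Lemma \ref{lem:mono} gives $E(p)\lesssim p^{2\omega-1}$, and
Eq.~\eqref{eq:YZ} and Cauchy-Schwarz imply $|Y|\lesssim p^\omega$ on
$\Sigma_\sigma$.

On the line $q=0$ we have $\phi=\frac12$ and $\kappa=2p^{-2}$. There,
the identity $\partial_pY=p\kappa X$ reads $p\,\partial_pY=\partial_pw$,
that is, $\partial_p(w-pY)=-Y$. Hence $(w-pY)(p,0)$ has a limit $c=O(1)$
as $p\to0$, and $|w(p,0)-c|\lesssim p^{1+\omega}$. Moreover,
\[ |\partial_qw|=\frac{|Y|}{\phi}\lesssim\frac{p^{2+\omega}}{(p-q)^2},
\qquad\text{and so}\qquad
|w-c|\lesssim\frac{p^{2+\omega}}{p-q} \]
by integration from $q=0$. The claim follows because
$z=2(w-c)/(p^2+q^2)$, $p-q=2r\leq2p$, and $p\simeq|t|$.
\end{proof}

Higher derivatives are controlled by the ordinary energy. For them,
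scaling works in our favor and the potential is a lower-order term.

\begin{proposition}
\label{prop:lin}
The function $z$ from Lemma \ref{lem:point} satisfies
\[ \|\mb S_{|t|}z[t]\|_{\mc H^m(\B_\rho)}\lesssim|t|^\omega\|\mb f\|,
\qquad-\tfrac13\leq t<0. \]
\end{proposition}

\begin{proof}
Again let $\|\mb f\|=1$, and write $(z_1,z_2):=\mb S_{|t|}z[t]$. Since
$|x|^{-1}$ and $|x|^{-2}$ are locally square integrable on $\R^5$, Lemma
\ref{lem:point} implies
\begin{equation}
  \label{eq:low}
  \|z_1\|_{L^2(\B_\rho)}+\|z_2+\partial_rz_1\|_{L^2(\B_\rho)}
  \lesssim|t|^\omega.
\end{equation}
Consider the top-order energy
\begin{align*}
  \mc E(t)&:=\sum_{|\alpha|=m-1}\int_{\B_\rho}
  \left(|\nabla\partial_x^\alpha z_1|^2+|\partial_x^\alpha z_2|^2\right)\\
  &=|t|^{2m-3}\sum_{|\alpha|=m-1}\int_{\B_{\rho|t|}}
  \left(|\nabla\partial_x^\alpha z|^2
  +|\partial_t\partial_x^\alpha z|^2\right).
\end{align*}
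We differentiate the second expression, use
$\Box\partial_x^\alpha z=\partial_x^\alpha(Vz)$, and integrate by parts.
The boundary term is nonpositive because the ball shrinks with speed
$\rho\geq1$. As $V$ is homogeneous of degree $-2$, we obtain
\begin{align*}
  |t|\mc E'&\leq-(2m-3)\mc E+2\sum_{|\alpha|=m-1}\int_{\B_\rho}
  \partial_x^\alpha z_2\,\partial_x^\alpha\big(V(-1,\cdot)z_1\big)\\
  &\leq-(2m-3)\mc E+C\mc E^{1/2}\|z_1\|_{H^{m-1}(\B_\rho)}\\
  &\leq-\mc E+C|t|^{2\omega},
\end{align*}
where the last step uses Eqs.~\eqref{eq:interp} and \eqref{eq:low}. In
other words, $(\mc E/|t|)'\leq C|t|^{2\omega-2}$. Since
$\mc E(-\frac13)\lesssim1$ by Eq.~\eqref{eq:short} and $|c|\lesssim1$,
integration gives $\mc E(t)\lesssim|t|^{2\omega}$. Now
Eqs.~\eqref{eq:interp} and \eqref{eq:low} show successively that
$\|z_1\|_{H^m(\B_\rho)}$, $\|z_2\|_{L^2(\B_\rho)}$, and
$\|z_2\|_{H^{m-1}(\B_\rho)}$ are $O(|t|^\omega)$.
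\end{proof}

\section{Proof of the main result}

\noindent It remains to pass to the nonlinear equation. We write
$\rho=1+3\mu$, so that $0<\mu\leq\frac13$, and fix a radial
$\zeta\in C_c^\infty(\B_{1+2\mu})$ with $\zeta=1$ on $\B_{1+\mu}$. For a
number $\theta\in(0,\frac16]$ to be chosen, we apply Lemma
\ref{lem:cauchy} with
\[ \beta:=\frac{1+b}{2},\qquad\nu:=\frac{(1-b)\mu\theta}{16},\qquad
D=\{-1\leq t<\beta|x|-\nu\}. \]

\subsection{From one scale to the next}

We evolve the data down to scale $\theta$, correct the blowup time,
rescale, and cut off.

\begin{proposition}
\label{prop:step}
There are $\theta\in(0,\frac16]$ and $\delta_0>0$ with the following
property. For every $\mb f\in\mc C$ with $\|\mb f\|\leq\delta_0$ there
is a number $\tau=\tau(\mb f)$ with $|\tau|\lesssim\|\mb f\|$ and
$|\tau|\leq\frac12\mu\theta$ such that
\[ \mb R(\mb f):=\zeta\,\mb S_\theta(u_{\mb f}-u_\tau^*)[\tau-\theta]
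\in\mc C \]
satisfies $\|\mb R(\mb f)\|\leq\theta^{\omega_0}\|\mb f\|$.
\end{proposition}

\begin{proof}
Take $c$ and $z$ from Lemma \ref{lem:point} and set $\tau:=-c/2$ and
$t:=\tau-\theta$. If $\delta_0$ is small in terms of $\theta$, then
$u_{\mb f}$ exists and $|\tau|\leq\frac12\mu\theta$. It follows that
\begin{equation}
  \label{eq:room}
  \tfrac12\theta\leq|t|\leq2\theta,\qquad
  \rho|t|\geq(1+3\mu)(1-\tfrac12\mu)\theta\geq(1+2\mu)\theta,
\end{equation}
and in particular $-\frac13\leq t<-\nu$. Since
$cv^*=-\tau\partial_tu^*$, we have
\[ u_{\mb f}-u_\tau^*=z+(u_{\mb f}-u^*-v_{\mb f})
+(u^*-\tau\partial_tu^*-u_\tau^*). \]
By Eq.~\eqref{eq:room}, the operator $\zeta\,\mb S_{\theta/|t|}$ is
bounded from $\mc H^m(\B_\rho)$ to $\mc H^m(\R^5)$, uniformly in
$\theta$ and $\tau$. Thus, Proposition \ref{prop:lin} gives
$\|\zeta\,\mb S_\theta z[t]\|\leq C_0\theta^\omega\|\mb f\|$ with $C_0$
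\emph{independent of $\theta$}. The other two terms are quadratic in
$\|\mb f\|$, the second by Eq.~\eqref{eq:second} and the third by
Taylor's formula in $\tau$. Altogether,
\[ \|\mb R(\mb f)\|\leq C_0\theta^\omega\|\mb f\|+C_\theta\|\mb f\|^2. \]
As $\omega>\omega_0$, we can choose first $\theta$ and then $\delta_0$
so small that $C_0\theta^\omega$ and $C_\theta\delta_0$ are both at most
$\frac12\theta^{\omega_0}$.
\end{proof}

From now on $\theta$, and with it $D$, is fixed.

\subsection{Construction of the solution}

Iterating Proposition \ref{prop:step} yields a pointwise version of the
main result.

\begin{proposition}
\label{prop:global}
Let $\mb f\in\mc C$ with $\|\mb f\|$ sufficiently small. Then there are
a number $T$ with $|T-1|\lesssim\|\mb f\|$ and a solution
$u\in C^\infty(\Omega_{T,b})$ of Eq.~\eqref{eq:main} with
$u[0]=u_1^*[0]+\mb f$ such that
\begin{equation}
  \label{eq:global}
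  |\partial^\alpha(u-u_T^*)(t,x)|\lesssim
  \|\mb f\|\,\min\{1,|t-T|+|x|\}^{\omega_0-1-|\alpha|}
\end{equation}
for all $(t,x)\in\Omega_{T,b}$ and $|\alpha|\leq m-3$.
\end{proposition}

\begin{proof}
\emph{The blowup time.} Starting from $\mb f_0:=\mb f$ and $T_0:=1$, we
define
\[ \mb f_{n+1}:=\mb R(\mb f_n),\qquad\tau_n:=\tau(\mb f_n),\qquad
T_{n+1}:=T_n+\theta^n\tau_n. \]
Then $|\tau_n|\lesssim\|\mb f_n\|\leq\theta^{n\omega_0}\|\mb f\|$. Hence
$T_n$ converges to a limit $T$, and $d_n:=\theta^{-n}(T-T_n)$ satisfies
$|d_n|\lesssim\theta^{n\omega_0}\|\mb f\|$. In particular,
$|T-1|\lesssim\|\mb f\|$. We take $\|\mb f\|$ so small that
$|d_n|\leq\nu/2$ for all $n$.

\emph{Gluing.} Let $\Lambda_n(t,x):=(T_n+\theta^nt,\theta^nx)$ and
$D':=D\cap\{t<\mu-|x|\}$. The functions
$u_n:=\theta^{-n}u_{\mb f_n}\circ\Lambda_n^{-1}$ solve
Eq.~\eqref{eq:main} on the past sets
\[ O_0:=\Lambda_0(D),\qquad O_n:=\Lambda_n(D')\quad(n\geq1), \]
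and $u_0[0]=u_1^*[0]+\mb f$. Since
$\Lambda_{n+1}(t,x)=\Lambda_n(\tau_n+\theta t,\theta x)$, the base of
$O_{n+1}$ is
\[ \Lambda_{n+1}(\{-1\}\times\B_{1+\mu})
=\Lambda_n(\{\tau_n-\theta\}\times\B_{(1+\mu)\theta}). \]
It lies in $O_n$ because $-1<\tau_n-\theta<-\nu$ and
$\tau_n+\mu\theta<\mu$. On $\B_{1+\mu}$ we have $\zeta=1$, and
$\mb S_\theta u_{\tau_n}^*[\tau_n-\theta]=u^*[-1]$ by homogeneity. Thus,
\[ \mb S_\theta u_{\mb f_n}[\tau_n-\theta]=u^*[-1]+\mb f_{n+1}
=u_{\mb f_{n+1}}[-1]\quad\text{on }\B_{1+\mu}, \]
which says that $u_n$ and $u_{n+1}$ have the same Cauchy data on the
base of $O_{n+1}$. By Lemma \ref{lem:glue} and induction, there is a
smooth solution $u$ on $\bigcup_nO_n$ that equals $u_n$ on $O_n$.

\emph{The sets $O_n$ cover $\Omega_{T,b}$.} Let $(t,x)\in\Omega_{T,b}$
and $\lambda:=|t-T|+|x|>0$. Distinguishing the cases $t\leq T$ and
$0<t-T<b|x|$, we see that
\[ \beta|x|-(t-T)\geq\tfrac14(1-b)\lambda. \]
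Let $n\geq0$ be minimal with $\theta^{-n}\lambda\geq\frac12\mu\theta$,
so that $\theta^n\simeq\min\{1,\lambda\}$. The point
\[ (t',x'):=\Lambda_n^{-1}(t,x)=(\theta^{-n}(t-T)+d_n,\theta^{-n}x) \]
satisfies $\beta|x'|-t'\geq2\nu-|d_n|>\nu$. If $n=0$, then
$t'=t-1\geq-1$, so $(t',x')\in D$. If $n\geq1$, minimality gives
$\theta^{-n}\lambda<\frac12\mu$, whence $|t'|+|x'|<\mu$ and
$(t',x')\in D'$. In both cases, $(t,x)\in O_n$.

\emph{The estimate.} On $O_n$ we have
\[ u-u_T^*=\theta^{-n}\big[(u_{\mb f_n}-u^*)+(u^*-u_{d_n}^*)\big]
\circ\Lambda_n^{-1}. \]
By homogeneity, all derivatives of $u^*$ are bounded on
$\{t\leq\beta|x|-\nu/2\}$. Therefore,
$|\partial^\alpha(u^*-u_{d_n}^*)|\lesssim|d_n|$ on $D$. Together with
Eq.~\eqref{eq:first}, this yields
\[ |\partial^\alpha(u-u_T^*)(t,x)|
\lesssim\theta^{-n(1+|\alpha|)}(\|\mb f_n\|+|d_n|)
\lesssim\theta^{n(\omega_0-1-|\alpha|)}\|\mb f\|, \]
which is Eq.~\eqref{eq:global}.
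\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $M$ is large, Proposition \ref{prop:global} applies to $\mb f=(f,g)$
and $|T-1|\leq\delta$. Since $\Omega_{T,b}$ is a past set, the solution
is unique by Lemma \ref{lem:glue}. This proves (1).

Let $s\geq0$ and $|y|<R$. Then $h(y)<b|y|$ and
$T+e^{-s}h(y)\geq\frac34+\sqrt2-2>0$. Hence $(t,x)=\eta_T(s,y)$ belongs
to $\Omega_{T,b}$, and
\[ |t-T|+|x|=e^{-s}(|h(y)|+|y|)\simeq e^{-s}. \]
Every derivative of $\eta_T$ of positive order is $O(e^{-s})$, so
Eq.~\eqref{eq:global} and the chain rule give
\[ |\partial_{s,y}^\alpha((u-u_T^*)\circ\eta_T)(s,y)|
\lesssim\frac{\delta}{M}e^{(1-\omega_0)s},\qquad|\alpha|\leq m-3. \]
For large $M$, this implies (2).

Finally, let
$(t,x)\in\Omega_{T,b}\setminus\eta_T([s_0,\infty)\times\B_R)$. The
continuous function
\[ s\mapsto e^{-s}h(e^sx)=\sqrt{2e^{-2s}+|x|^2}-2e^{-s} \]
tends to $-\infty$ as $s\to-\infty$ and to $|x|>t-T$ as $s\to\infty$.
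Thus $(t,x)=\eta_T(s,y)$ for some $s\in\R$ and $y=e^sx$. From
$t-T<b|x|$ we get $|y|<R$, so necessarily $s<s_0$. Consequently,
\[ t\leq T+|x|-(2-\sqrt2)e^{-s}<T+|x|-1-2\epsilon\leq|x|-\epsilon. \]
On the past set $\Omega_{T,b}\cap\{t<|x|-\epsilon\}$, the functions $u$
and $u_1^*$ are smooth solutions with the same Cauchy data. They agree
by Lemma \ref{lem:glue}, and (3) follows. \qed

\end{document}
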